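# A Hölder boundary Harnack principle in arbitrary open sets, on the Sierpiński triangle and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaleta and Kwaśnicki proved that, for $0<\alpha<1$, the ratio of two positive $\alpha$-harmonic functions on the Sierpiński triangle has bounded relative oscillation near the boundary of any open set. We prove that the ratio is Hölder continuous up to the boundary, uniformly over all open sets, for every $\alpha\in(0,d_w)$. The best exponent is comparable to $d_w-\alpha$ and tends to $\log(5/3)/\log 2$ as $\alpha\to0$. The best constant in the boundary Harnack inequality is comparable to $(d_w-\alpha)^{-2}$. The corresponding results hold for the fractional Laplacian on $\mathbb R^n$. We also characterize the stable-like processes with continuous jump kernel that satisfy such a Hölder estimate.

## 1. Introduction

### Previous results

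Kaleta and Kwaśnicki [KK] proved the uniform boundary Harnack inequality $f(x)/g(x)\le C f(y)/g(y)$ in arbitrary open subsets of the Sierpiński triangle for $\alpha\in(0,1)$. They followed the Euclidean result of Bogdan, Kulczycki and Kwaśnicki [BKK1]. The strongest related results known to me are the following.

* **Bounded ratios.** Bogdan, Kumagai and Kwaśnicki [BKK2, Example 5.7] covered all $\alpha\in(0,d_w)$ and more general fractals. Cao and Chen [CC] proved the uniform inequality for a large class of jump processes on metric measure spaces.
* **Boundary limits.** In arbitrary open sets, $f/g$ has boundary limits, and the convergence is uniform in the set. This is due to [BKK1] on $\mathbb R^n$ and to Juszczyszyn and Kwaśnicki [JK] on metric measure spaces. No rate is asserted.
* **Hölder continuity.** For $\alpha$-harmonic functions this is known under geometric assumptions. Bogdan [B] treated Lipschitz domains, and Ros-Oton and Serra [RS] treated more general operators in such domains. These proofs use an interior ball at every scale, and their exponents depend on the geometry.

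We obtain Hölder continuity with no assumption on the open set. To my knowledge this is new even for the fractional Laplacian on $\mathbb R^n$.

### Setting

Let $(F,\rho)$ be a metric space with compact closed balls. Let $\mu$ be a Borel measure with $\mu(B(x,r))\asymp r^d$ for all $x\in F$ and $r>0$, where $d>0$. All functions are universally measurable.

**Subordinate setting.** Let $\beta\ge2$ and $\theta\in(0,1]$, and put
$$\Phi_c(t,x,y)=t^{-d/\beta}\exp\big(-c(\rho(x,y)^\beta/t)^{1/(\beta-1)}\big).$$
Let $Z$ be a conservative $\mu$-symmetric Feller diffusion whose continuous transition density satisfies
$$c\,\Phi_C(t,x,y)\le q_t(x,y)\le C\,\Phi_c(t,x,y),\tag{1.1}$$
$$|q_t(x,y)-q_t(x',y)|\le C\Big(\frac{\rho(x,x')}{t^{1/\beta}}\Big)^\theta\big(\Phi_c(t,x,y)+\Phi_c(t,x',y)\big).\tag{1.2}$$
For $\alpha\in(0,\beta)$, the $\alpha$-stable process is $X_t=Z_{Y_t}$, where $Y$ is an independent subordinator with $\mathbf Ee^{-uY_t}=e^{-tu^{\alpha/\beta}}$.

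On $\mathbb R^n$ these assumptions hold with $\beta=2$ and $\theta=1$. If $\beta>d$, then (1.1) implies (1.2) with $\theta=\beta-d$, by the main theorem of Gao and Yang [GY]. So, by [BP], they hold on the infinite Sierpiński triangle of [KK], with
$$d=\frac{\log3}{\log2},\qquad \beta=d_w=\frac{\log5}{\log2},\qquad\theta=\frac{\log(5/3)}{\log2}.$$

**Harmonic functions.** Write $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $s_U(x)=\mathbf E^x\tau_U$. For open $D$, let $\mathcal H(D,\xi,R)$ consist of the functions $f:F\to[0,\infty)$ that vanish on $B(\xi,R)\setminus D$ and satisfy $f(x)=\mathbf E^xf(X_{\tau_{D\cap B(\xi,R)}})$ for all $x$.

We say that $\mathrm{BHP}(\gamma,A)$ holds if
$$\frac{f(x)}{g(x)}\le\Big(1+A\Big(\frac{\rho(x,y)}R\Big)^\gamma\Big)\frac{f(y)}{g(y)},\qquad x,y\in D\cap B(\xi,\tfrac34R),\tag{1.3}$$
for **every** open $D$, all $\xi\in F$ and $R>0$, and all $f,g\in\mathcal H(D,\xi,R)$ that are positive on $D\cap B(\xi,R)$. For $\gamma>0$, the ratio $f/g$ then extends to a $\gamma$-Hölder function on the closure of $D\cap B(\xi,\frac34R)$.

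### Results

**Theorem 1.** *In the subordinate setting there are constants $c,C>0$, independent of $\alpha$, such that for every $\alpha\in(0,\beta)$, $\mathrm{BHP}(\gamma,A)$ holds with*
$$\gamma=\max\{c(\beta-\alpha),\ \theta-C\alpha\},\qquad A=\frac{C}{(\beta-\alpha)^2}.$$

This contains the theorem of [KK]. Two adjacent cells of side $\ell$ with common vertex $x_0$ cover $B(x_0,R)$ for $R=\sqrt3\ell/2$, and the two half-size cells at $x_0$ lie in $B(x_0,\frac34R)$.

Let $\gamma_*(\alpha)$ be the supremum of those $\gamma$ for which $\mathrm{BHP}(\gamma,A)$ holds with some $A$.

**Theorem 2.** *Let $F$ be the Sierpiński triangle or $\mathbb R^n$.*

*(a) We have $\gamma_*(\alpha)\le\min\{\theta,\beta-\alpha\}$. Consequently,*
$$\gamma_*(\alpha)\asymp\beta-\alpha\ \text{ on }(0,\beta),\qquad \gamma_*(\alpha)=\theta+O(\alpha)\ \text{ as }\alpha\to0.$$

*(b) The supremum of $f(x)g(y)/(f(y)g(x))$ over all the data allowed in (1.3) is comparable to $(\beta-\alpha)^{-2}$, uniformly in $\alpha\in(0,\beta)$.*

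We do not determine the exact value of $\gamma_*(\alpha)$.

For any $\alpha>0$, call a conservative Hunt process on $F$ *stable-like* if it has a Lévy system $(J(x,y)\mu(dy),dt)$ such that $J$ is continuous off the diagonal and
$$J(x,y)\asymp\rho(x,y)^{-d-\alpha},\qquad \mathbf P^x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha}.$$
No symmetry is assumed. These processes satisfy the uniform boundary Harnack inequality by [CC].

**Theorem 3.** *A stable-like process satisfies $\mathrm{BHP}(\gamma,A)$ for some $\gamma>0$ and $A$ if and only if there are $\theta>0$ and a function $k\asymp1$ such that*
$$\Big|\frac{J(x',y)}{J(x,y)}-\frac{k(x')}{k(x)}\Big|\le C\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\theta\quad\text{whenever }0<\rho(x,x')\le\tfrac12\rho(x,y).\tag{H}$$

**Method.** In oscillation reduction for nonlocal operators, the difficulty is that $f-mg$ becomes negative far from the point under study. Without interior balls, this negative tail need not be small. We keep the cancellation in the signed tail, and bound only a weighted absolute tail. This defines a family of convex cones that contract from one scale to the next (Section 4), in the spirit of Birkhoff [Bi]. Section 3 prepares for this by proving the factorization of [BKK1, KK] with explicit dependence on $\alpha$.

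## 2. Preliminaries

We treat both settings together.

* In the subordinate setting, put $a=\alpha/\beta$ and $b=1-a$. Constants $c,C$, and those implicit in $\asymp$, are **independent of $\alpha$** unless stated otherwise.
* In the stable-like setting, put $a=b=1$ and $\beta=\alpha$. Constants may depend on the process.

In Sections 2–5, constants never depend on sets, points, radii or harmonic functions. Write $J\varphi(z)=\int J(z,y)\varphi(y)\mu(dy)$. We use the following facts:
$$J(x,y)\asymp ab\,\rho(x,y)^{-d-\alpha},\qquad J\mathbf 1_{B(x,r)^c}(x)\asymp b\,r^{-\alpha},\tag{2.1}$$
$$\mathbf P^x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha},\tag{2.2}$$
$$\mathbf E^x\varphi(X_{\tau_U})=\mathbf E^x\int_0^{\tau_U}J\varphi(X_t)\,dt,\tag{2.3}$$
$$s_{B(x,r)}(x)\ge cr^\alpha,\qquad \sup s_{B(x,r)}\le Cr^\alpha.\tag{2.4}$$
Here (2.3) is the Ikeda–Watanabe formula, a consequence of the Lévy system. It holds for bounded open $U\ni x$ and for $\varphi\ge0$ supported at positive distance from $U$.

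In the subordinate setting the jump kernel is
$$J(x,y)=\frac{ab}{\Gamma(2-a)}\int_0^\infty q_t(x,y)\,t^{-1-a}\,dt.\tag{2.5}$$
Substitute $t=u\rho(x,y)^\beta$. Then (1.1) gives the first part of (2.1), and (1.2) gives (H) with $k=1$, both uniformly in $a\in(0,1)$. The second part of (2.1) follows by summing over annuli with a fixed large ratio $\Lambda$ of radii, since $\sum_{j\ge0}\Lambda^{-j\alpha}\asymp1/a$.

A standard consequence of (1.1) is
$$\mathbf P^x(Z\text{ leaves }B(x,r)\text{ by time }u)\le Ce^{-c(r^\beta/u)^{1/(\beta-1)}}\le C'(1-e^{-u/r^\beta});\tag{2.6}$$
see [Ba, §3]. Putting $u=Y_t$ and averaging gives (2.2). Moreover,
$$\mathbf EY_t^{-d/\beta}=t^{-d/\alpha}\,\Gamma(1+d/\alpha)/\Gamma(1+d/\beta).$$
Hence the transition density of $X$ satisfies
$$p_t(x,y)\le Ct^{-d/\alpha}\qquad\text{if }b<\tfrac12.\tag{2.7}$$

In both settings, the lower bound in (2.4) follows from (2.2). If $b\ge\frac12$, the upper bound follows from (2.1) and (2.3) with $\varphi=\mathbf 1_{B(x,2r)^c}$. If $b<\frac12$, then (2.7) gives $\sup_z\mathbf P^z(\tau_{B(x,r)}>Cr^\alpha)\le\frac12$, and the Markov property gives the bound.

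**Notation.** Given $D$ and a centre $\xi$, write $|y|=\rho(\xi,y)$ and
$$B_r=B(\xi,r),\quad\tau_r=\tau_{D\cap B_r},\quad s_r=s_{D\cap B_r},\quad\mathcal H_r=\mathcal H(D,\xi,r).$$
Define
$$M_r(u)=\int_{B_r^c}u(y)J(\xi,y)\,\mu(dy),\qquad N_r(u)=ab\int_F\frac{u(y)\,\mu(dy)}{(r+|y|)^{d+\alpha}}.$$
We only consider balls that meet $D$.

Let $f\in\mathcal H_R$. By the strong Markov property, $f(x)=\mathbf E^xf(X_\sigma)$ for all stopping times $\sigma\le\tau_R$. In particular $f\in\mathcal H_r$ for $r\le R$. For $z\in D\cap B_R$ and small $\delta$, (2.3) and (2.4) give
$$f(z)\ge c\delta^\alpha J(f\mathbf 1_{B(z,2\delta)^c})(z).$$
Using two distinct points $z$, we see that $M_r(f)$ and $N_r(f)$ are finite. Also, $f>0$ on $D\cap B_R$ unless $f=0$ almost everywhere.

## 3. Factorization with explicit dependence on $\alpha$

This section does not use (H).

**Lemma 4.** *For each $\eta\in(0,1)$ there is $C_\eta$ such that, for open $U\ni z$, $\delta>0$ and $T=\tau_{B(z,\delta)}$,*
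$$\mathbf P^z\big(T\le\tau_U,\ X_T\in B(z,2\delta)\big)\le\eta+C_\eta\,a\,\delta^{-\alpha}\,\mathbf E^z(T\wedge\tau_U).$$

*Proof.* By (2.2) and Markov's inequality,
$$\mathbf P^z(T\le\tau_U)\le Ct\delta^{-\alpha}+t^{-1}\mathbf E^z(T\wedge\tau_U).$$
Taking $t=\eta\delta^\alpha/C$ gives the claim without the factor $a$. It therefore suffices to show, in the subordinate setting, that $\mathbf P^z(X_T\in B(z,2\delta))\le\eta$ for all $a$ below some $a_\eta>0$.

Let $\varepsilon\in(0,1)$, and let $S$ be the first time $Y$ exceeds $\varepsilon\delta^\beta$. We have $T=S$ and $X_T\notin B(z,2\delta)$ if the following three events occur:

1. $Y_S>\delta^\beta/\varepsilon$;
2. $Z$ stays in $B(z,\delta)$ up to time $\varepsilon\delta^\beta$;
3. $Z_{Y_S}\notin B(z,2\delta)$.

By (2.6), the second fails with probability at most $C\varepsilon$. By independence and (1.1), the probability that the first occurs and the third fails is at most $C\varepsilon^{d/\beta}$.

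The subordinator has potential density $u^{a-1}/\Gamma(a)$, and its jumps larger than $v$ occur at rate $v^{-a}/\Gamma(1-a)$. So the first event has probability at least
$$\int_0^{\varepsilon\delta^\beta}\frac{u^{a-1}}{\Gamma(a)}\,du\cdot\frac{(\delta^\beta/\varepsilon)^{-a}}{\Gamma(1-a)}=\frac{\varepsilon^{2a}}{\Gamma(1+a)\Gamma(1-a)}.$$
This tends to $1$ as $a\to0$. Choose $\varepsilon$ small, and then $a_\eta$ small. ∎

Estimates of the next type, without the factor $a$, are proved with cutoff functions in [BKK1, KK]. We use a box argument instead, as do Cao and Chen [CC].

**Lemma 5.** *For $x\in D\cap B_r$,*
$$\mathbf P^x(X_{\tau_{2r}}\in B_{4r}\setminus B_{2r})\le Ca\,r^{-\alpha}s_{2r}(x).\tag{3.1}$$
*Moreover, for each $L\ge2$,*
$$s_{2r}(x)\le s_{Lr}(x)\le C_L\,s_{2r}(x).\tag{3.2}$$

*Proof.* For $z\in F$ let $p(z)=\mathbf P^z(X_{\tau_{2r}}\in B_{4r}\setminus B_{2r})$. Put $v=(p-Kar^{-\alpha}s_{2r})_+$, with $K$ to be chosen. Then $v\le1$, and $v$ vanishes on $B_{4r}^c$ and on $B_{2r}\setminus D$. Set
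$$r_j=(1+2^{-j})r,\qquad\delta_j=\tfrac12(r_j-r_{j+1})=2^{-j-2}r,\qquad\eta=2^{-\beta-1}.$$
We prove by induction that $v\le\eta^j$ on $B_{r_j}$. This gives $v=0$ on $B_r$, which is (3.1).

The case $j=0$ is clear. Assume the claim for all indices up to $j$. Let $z\in D\cap B_{r_{j+1}}$, $T=\tau_{B(z,\delta_j)}$ and $\sigma=T\wedge\tau_{2r}$. The strong Markov property gives
$$p(z)-Kar^{-\alpha}s_{2r}(z)\le\mathbf E^zv(X_\sigma)-Kar^{-\alpha}\mathbf E^z\sigma.\tag{3.3}$$
We have $v(X_\sigma)=0$ on $\{\tau_{2r}<T\}$, and $B(z,2\delta_j)\subset B_{r_j}$. Since $\eta^j\delta_j^{-\alpha}\le Cr^{-\alpha}$, Lemma 4 yields
$$\mathbf E^z[v(X_\sigma);X_\sigma\in B(z,2\delta_j)]\le\eta^{j+1}+Car^{-\alpha}\mathbf E^z\sigma.$$

Now let $w\in B(z,\delta_j)$ and $y\notin B(z,2\delta_j)$. Then $\rho(w,y)\ge\delta_j$. If also $y\notin B_{r_i}$ for some $i\le j$, then $\rho(w,y)\ge\delta_i$. By the induction hypothesis,
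$$v(y)\le\sum_{i=0}^j\eta^i\,\mathbf 1\{\delta_{i+1}\le\rho(w,y)\le6r\}.$$
Summing (2.1) over dyadic annuli gives
$$J(v\mathbf 1_{B(z,2\delta_j)^c})(w)\le Ca\sum_{i\ge0}\eta^i(i+1)\delta_{i+1}^{-\alpha}\le Car^{-\alpha}.$$
By (2.3), we conclude that $\mathbf E^zv(X_\sigma)\le\eta^{j+1}+C'ar^{-\alpha}\mathbf E^z\sigma$, with $C'$ independent of $j$ and $K$. Taking $K=C'$ in (3.3) completes the induction.

By (3.1), (2.1) and (2.3), we have $\mathbf P^x(X_{\tau_{2r}}\notin B_{2r})\le Cr^{-\alpha}s_{2r}(x)$. Now (3.2) follows from (2.4) and
$$s_{Lr}(x)\le s_{2r}(x)+\mathbf P^x(X_{\tau_{2r}}\notin B_{2r})\sup s_{Lr}.\qquad∎$$

**Lemma 6.** *If $f\in\mathcal H_{2r}$, then $\sup_{B_r}f\le Cb^{-1}r^\alpha N_r(f)$.*

*Proof.* The functions $x\mapsto\mathbf E^x(f\wedge n)(X_{\tau_{2r}})$ belong to $\mathcal H_{2r}$ and increase to $f$. So we may assume that $f$ is bounded.

Suppose $\delta\le r$ and $B(z,2\delta)\subset B_{2r}$. We claim that, for a constant $\kappa\in(0,1)$,
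$$f(z)\le\kappa\sup_{B(z,2\delta)}f+Ca\delta^\alpha\int\frac{f(y)\,\mu(dy)}{(\delta+\rho(z,y))^{d+\alpha}}.\tag{3.4}$$
We may assume $z\in D$. Let $T=\tau_{B(z,\delta)}$. For any stopping time $\sigma\le T$ we have $f(X_{\tau_{2r}})=0$ on $\{\tau_{2r}<\sigma\}$, so $f(z)\le\mathbf E^zf(X_\sigma)$. By (2.1), (2.3) and (2.4), the last term of (3.4) dominates $\mathbf E^z[f(X_T);X_T\notin B(z,2\delta)]$.

If $b\ge\frac12$, take $\sigma=T$. The same three estimates give $\mathbf P^z(X_T\notin B(z,2\delta))\ge c$, and (3.4) follows.

If $b<\frac12$, take $\sigma=T\wedge t$, where $t=c\delta^\alpha$ is chosen so that $\mathbf P^z(T\le t)\le\frac12$. By (2.7),
$$\mathbf E^z[f(X_t);t<T]\le C\delta^{-d}\int_{B(z,\delta)}f\,d\mu.$$
Since $a>\frac12$, (3.4) follows again.

Put $m(t)=\sup_{B_t}f$. As $\delta+\rho(z,y)\ge\frac{\delta}{3r}(r+|y|)$, (3.4) gives
$$m(t)\le\kappa\,m(t+2\delta)+C(r/\delta)^d\,b^{-1}r^\alpha N_r(f)\qquad\text{if }t+2\delta\le2r.$$
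Fix $\lambda\in(0,1)$ with $\kappa\lambda^{-d}<1$. Iterate from $t=r$ with the steps $2\delta_j=(1-\lambda)\lambda^jr$, $j\ge0$. The resulting geometric series converges, and the remainder tends to zero because $f$ is bounded. ∎

**Proposition 7.** *There is a constant $L\ge8$ such that, for $f\in\mathcal H_{Lr}$ and $x\in D\cap B_r$,*
$$M_r(f)-M_{4r}(f)\le Ca\,M_{4r}(f),\qquad M_r(f)\asymp N_r(f),\tag{3.5}$$
$$\mathbf E^x[f(X_{\tau_{2r}});X_{\tau_{2r}}\in B_{4r}]\le Cab^{-1}s_{2r}(x)M_r(f),\tag{3.6}$$
$$c\,s_{2r}(x)M_r(f)\le f(x)\le Cb^{-1}s_{2r}(x)M_r(f).\tag{3.7}$$

*Proof.* Let $m=\sup_{B_{Lr/2}}f$, which is finite by Lemma 6. Splitting the integral in that lemma at radius $4r$ gives
$$m\le CL^{-d}m+Cb^{-1}(Lr)^\alpha M_{4r}(f).$$
Fix $L$ so that $CL^{-d}\le\frac12$. Then $m\le Cb^{-1}r^\alpha M_{4r}(f)$.

The contribution of $B_{4r}$ to either $M_r(f)$ or $N_r(f)$ is at most $Cab\,r^{-\alpha}m\le CaM_{4r}(f)$. This proves (3.5). Since $f=0$ on $B_{2r}\setminus D$, the bound on $m$ and (3.1) give (3.6). Finally, by (2.1) and (2.3),
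$$\mathbf E^x[f(X_{\tau_{2r}});X_{\tau_{2r}}\notin B_{4r}]\asymp s_{2r}(x)M_{4r}(f).$$
Together with (3.5) and (3.6), this proves (3.7). ∎

**Corollary 8.** *For the data in (1.3), $f(x)g(y)\le Cb^{-2}f(y)g(x)$.*

*Proof.* For $z\in\{x,y\}$, apply (3.5) and (3.7) with centre $z$ and $r=R/(4L)$. Since $r+\rho(z,\cdot)\asymp R+\rho(\xi,\cdot)$, we obtain
$$c\,s_{D\cap B(z,2r)}(z)N_R(f)\le f(z)\le Cb^{-1}s_{D\cap B(z,2r)}(z)N_R(f),$$
where $N_R$ is centred at $\xi$. The same holds for $g$. Multiply these estimates. ∎

## 4. Contracting cones

Assume (H). Fix $\xi\in D$ and $f,g\in\mathcal H_R$ that are positive on $D\cap B_R$. Let $V$ be their real linear span. For $u\in V$ and $r\le R$, define
$$W_r(u)=\int_{B_r^c}\Big(\frac r{|y|}\Big)^\theta|u(y)|\,J(\xi,y)\,\mu(dy).$$
By (H),
$$\Big|J(u\mathbf 1_{B_r^c})(z)-\frac{k(z)}{k(\xi)}M_r(u)\Big|\le C\Big(\frac tr\Big)^\theta W_r(u),\qquad z\in B_t,\quad t\le r/2.\tag{4.1}$$
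Define the convex cone
$$\mathcal K_r=\{u\in V:\ u\ge0\text{ on }B_r,\ \ W_r(u)\le2M_r(u)\}.$$
It contains $f$ and $g$. Its elements may change sign outside $B_r$, but they still factorize on a smaller ball.

**Lemma 9.** *There is a constant $\lambda\in(0,\frac1{16}]$ such that, for $u\in\mathcal K_r$ and $r'=\lambda r$,*
$$W_{r'}(u)\le M_{r'}(u),\tag{4.2}$$
$$c\,s_{2r'}M_{r'}(u)\le u\le Cb^{-1}s_{2r'}M_{r'}(u)\quad\text{on }D\cap B_{r'}.\tag{4.3}$$

*Proof.* Put $t=Lr'$. Choose $\lambda$ so small that $\lambda^\theta\le\frac12$, $t\le r/2$, and
$$J(u\mathbf 1_{B_r^c})\asymp M_r(u)\quad\text{on }B_t.\tag{4.4}$$
The last condition can be met uniformly in $u\in\mathcal K_r$, by (4.1), $k\asymp1$ and $W_r(u)\le2M_r(u)$.

Since $u\ge0$ on $B_r$,
$$W_{r'}(u)\le\lambda^\theta W_r(u)+M_{r'}(u)-M_r(u)\le M_{r'}(u).$$
This is (4.2).

Write $u=u_1+u_2$ on $F$, where
$$u_1(x)=\mathbf E^x(u\mathbf 1_{B_r})(X_{\tau_t}),\qquad u_2(x)=\mathbf E^x(u\mathbf 1_{B_r^c})(X_{\tau_t}).$$
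The function $u_1$ is nonnegative everywhere, belongs to $\mathcal H_{Lr'}$, and vanishes outside $B_r$. The function $u_2$ vanishes on $B_r\setminus(D\cap B_t)$. By (2.3) and (4.4),
$$u_2\asymp s_tM_r(u)\quad\text{on }D\cap B_t.\tag{4.5}$$
We have
$$M_{r'}(u)=M_{r'}(u_1)+M_r(u)+\int_{B_t\setminus B_{r'}}u_2(y)J(\xi,y)\,\mu(dy).$$
By (4.5), (2.4) and (2.1), the last integral lies between $0$ and $CM_r(u)$. Hence
$$M_{r'}(u)\asymp M_{r'}(u_1)+M_r(u).$$
Now apply (3.7) to $u_1$ at radius $r'$, add (4.5), and use $s_t\asymp s_{2r'}$ on $D\cap B_{r'}$ from (3.2). This gives (4.3). ∎

**Lemma 10.** *There is a constant $c_0\in(0,\frac13]$ with the following property. Put $\eta=c_0b$ and $r'=\lambda r$. If $u,v\in\mathcal K_r$ and $M_{r'}(v)>0$, then*
$$w=u-\eta\,\frac{M_{r'}(u)}{M_{r'}(v)}\,v\ \in\ \mathcal K_{r'}.$$

*Proof.* If $c_0$ is small, (4.3) gives $w\ge0$ on $D\cap B_{r'}$. On $B_{r'}\setminus D$ we have $w=0$. By (4.2) and $\eta\le\frac13$,
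$$W_{r'}(w)\le(1+\eta)M_{r'}(u)\le2(1-\eta)M_{r'}(u)=2M_{r'}(w).\qquad∎$$

**Proposition 11.** *Condition (H) implies $\mathrm{BHP}(cb,Cb^{-2})$.*

*Proof.* Let $r_j=\lambda^jR$. By (4.3), $M_{r_1}(f)$ and $M_{r_1}(g)$ are positive, so we may normalize both to be $1$. We construct numbers $\underline m_j\le\overline m_j$, $j\ge1$, such that
$$u_j=f-\underline m_jg\in\mathcal K_{r_j},\qquad v_j=\overline m_jg-f\in\mathcal K_{r_j}.$$
Lemma 10, applied to $(f,g)$ and $(g,f)$, allows us to take $\underline m_1=\eta$ and $\overline m_1=1/\eta$. Applied to $(u_j,g)$ and $(v_j,g)$, it allows us to take
$$\underline m_{j+1}=\underline m_j+\eta\frac{M_{r_{j+1}}(u_j)}{M_{r_{j+1}}(g)},\qquad\overline m_{j+1}=\overline m_j-\eta\frac{M_{r_{j+1}}(v_j)}{M_{r_{j+1}}(g)}.$$
The sequence $\underline m_j$ is nondecreasing. Since $u_j+v_j=(\overline m_j-\underline m_j)g$,
$$\overline m_{j+1}-\underline m_{j+1}=(1-\eta)(\overline m_j-\underline m_j).$$
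On $D\cap B_{r_j}$ we have $\underline m_j\le f/g\le\overline m_j$. Therefore
$$\frac{\sup_{D\cap B_{r_j}}f/g}{\inf_{D\cap B_{r_j}}f/g}\le1+\eta^{-2}(1-\eta)^{j-1}\le1+Cb^{-2}\Big(\frac{r_{j+1}}R\Big)^\gamma,\tag{4.6}$$
where $\gamma=\eta/\log(1/\lambda)\le1$.

Now take the data of (1.3), and apply (4.6) with centre $x$ and with $R/4$ in place of $R$. If $0<\rho(x,y)<\lambda R/4$, choose $j\ge1$ with $r_{j+1}\le\rho(x,y)<r_j$ to obtain (1.3). If $\rho(x,y)\ge\lambda R/4$, use Corollary 8. ∎

This proves sufficiency in Theorem 3, and Theorem 1 with the exponent $c(\beta-\alpha)$.

## 5. Small $\alpha$: completion of Theorem 1

We work in the subordinate setting with $a\le\frac12$, so that $b^{-1}\le2$. Let $\xi,f,g$ be as at the start of Section 4. Put $r_j=4^{-j}R/L$, abbreviate $M_j=M_{r_j}$ and $W_j=W_{r_j}$, and normalize $M_0(f)=M_0(g)=1$. Define
$$m_j=\frac{M_j(f)}{M_j(g)},\qquad u_j=f-m_jg,\qquad\omega_j=\sup_{D\cap B_{r_j}}\frac{|u_j|}g,\qquad w_j=\frac{W_j(u_j)}{M_j(g)}.$$
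Thus $M_j(u_j)=0$. By (3.7), $f/g\asymp1$ on $D\cap B_{r_0}$, so $\omega_0\le C$. Also $w_0\le2$.

By (3.5),
$$\int_{B_{r_j}\setminus B_{r_{j+1}}}|u_j|\,J(\xi,\cdot)\,d\mu\le\omega_j\big(M_{j+1}(g)-M_j(g)\big)\le Ca\,\omega_jM_{j+1}(g).$$
It follows that
$$|m_{j+1}-m_j|=\frac{|M_{j+1}(u_j)|}{M_{j+1}(g)}\le Ca\,\omega_j,\qquad\frac{W_{j+1}(u_j)}{M_{j+1}(g)}\le4^{-\theta}w_j+Ca\,\omega_j.\tag{5.1}$$

Let $x\in D\cap B_{r_{j+1}}$ and $t=r_j/2$. Split $u_j(x)=\mathbf E^xu_j(X_{\tau_t})$ according to whether $X_{\tau_t}\in B_{r_j}$. For the first part, use $|u_j|\le\omega_jg$ and (3.6). For the second, use (2.3), (4.1) and $M_j(u_j)=0$. With the lower bound in (3.7), this gives
$$|u_j(x)|\le Cs_t(x)\big(a\,\omega_jM_{j+1}(g)+W_j(u_j)\big)\le C(a\,\omega_j+w_j)g(x).\tag{5.2}$$

We have $u_{j+1}=u_j-(m_{j+1}-m_j)g$ and $W_{j+1}(g)\le M_{j+1}(g)$. So (5.1) and (5.2) yield, for a constant $C_1\ge1$,
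$$\omega_{j+1}\le C_1a\,\omega_j+C_1w_j,\qquad w_{j+1}\le4^{-\theta}w_j+C_1a\,\omega_j.$$

Suppose $a\le1/(8C_1)$, and put $e_j=\max\{w_j,\omega_j/(8C_1)\}$. Then
$$\frac{\omega_{j+1}}{8C_1}\le\frac{e_j}4,\qquad w_{j+1}\le(4^{-\theta}+8C_1^2a)e_j.$$
Since $\theta\le1$,
$$e_{j+1}\le4^{-\theta}(1+32C_1^2a)e_j\le4^{-\gamma}e_j,\qquad\text{where }\gamma=\theta-32C_1^2a.$$
Thus the oscillation of $f/g$ on $D\cap B_{r_j}$ is at most $C4^{-\gamma j}$, while $f/g\asymp1$ there.

If $\gamma>0$, the last paragraph of the proof of Proposition 11 now gives $\mathrm{BHP}(\gamma,C)$. The condition $\gamma>0$ itself forces $a\le1/(8C_1)$. If $\gamma\le0$, Proposition 11 already gives the larger exponent. Theorem 1 follows. ∎

## 6. Necessity and sharpness

In 6.1–6.3, constants may depend on $\alpha$.

### 6.1. Necessity in Theorem 3

Assume $\mathrm{BHP}(\gamma,A)$ with $\gamma>0$. Take points with
$$0<2\rho(x,x')\le\rho(x,y)\le\rho(x,y'),$$
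and put $R=\frac34\rho(x,y)$. For small $\varepsilon$, let $D=B(x,\varepsilon)\cup B(x',\varepsilon)$ and
$$f(z)=\mathbf P^z(X_{\tau_D}\in B(y,\varepsilon)),\qquad g(z)=\mathbf P^z(X_{\tau_D}\in B(y',\varepsilon)).$$
Then $f,g\in\mathcal H(D,x,R)$ and $x'\in B(x,\frac34R)$.

By (2.3) and (2.4), the process started at $x$ enters $B(x',\varepsilon)$ before $\tau_D$ with probability $O(\varepsilon^{\alpha+d})$. Its expected time there before $\tau_D$ is therefore $O(\varepsilon^{2\alpha+d})=o(s_D(x))$. By (2.3) and continuity of $J$,
$$f(x)=(1+o(1))\,s_D(x)\,\mu(B(y,\varepsilon))\,J(x,y).$$
The analogous formulas hold for $f(x')$, $g(x)$ and $g(x')$.

Put $Q_y(x,x')=J(x',y)/J(x,y)$, which is comparable to $1$. Apply (1.3) in both directions and let $\varepsilon\to0$. This gives
$$|Q_y(x,x')-Q_{y'}(x,x')|\le C\big(\rho(x,x')/\rho(x,y)\big)^\gamma.$$
Hence $Q_y(x,x')$ converges as $y\to\infty$. Fix $o\in F$ and set $k(x)=\lim_{y\to\infty}Q_y(o,x)$. Then $k\asymp1$, and the limit of $Q_y(x,x')$ is $k(x')/k(x)$. Letting $y'\to\infty$ proves (H) with exponent $\gamma$. This completes the proof of Theorem 3. ∎

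In the subordinate setting this $k$ equals $1$, because (H) is already known with $k=1$ and exponent $\theta$. So in that setting
$$\mathrm{BHP}(\gamma,A)\ \Longrightarrow\ \text{(H) with }k=1\text{ and exponent }\gamma.\tag{6.1}$$

### 6.2. The bound $\gamma_*\le\theta$

For Theorem 2 it suffices to treat the triangle and $\mathbb R$. Indeed, the first coordinate of the stable process on $\mathbb R^n$ is the stable process on $\mathbb R$. So an example $(D,f,g)$ on $\mathbb R$ gives the example $(D\times\mathbb R^{n-1},f(x_1),g(x_1))$ on $\mathbb R^n$.

On the triangle and on $\mathbb R$ we have $\theta=\beta-d\le d$. Each space consists of two halves $F^\pm$ that meet only at $0$ and are exchanged by a reflection $x\mapsto x^*$ preserving $Z$. Take $\xi=0$, and let $x_j\in F^+$ be the point on the horizontal axis with $|x_j|=2^{-j}$.

There is a continuous $Z$-harmonic function $h$ on $F$ such that
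$$h(x^*)=-h(x),\qquad0\le h(x)\le C|x|^\theta\ \text{ on }F^+,\qquad h(x_j)=|x_j|^\theta.$$
On $\mathbb R$, take $h(x)=x$. On the triangle, consider the cell of side $2^m$ in $F^+$ with vertex $0$. Take the harmonic function on this cell with value $0$ at $0$ and value $(5/3)^m$ at the other two vertices. The "$\frac15$–$\frac25$" harmonic extension rule shows that these functions are consistent for $m\in\mathbb Z$. Their odd extension is also harmonic at $0$.

By (2.6) and the growth bound, the local martingale $h(Z_t)$ is a martingale. Put $q_t^0(x,y)=q_t(x,y)-q_t(x^*,y)$ for $x,y\in F^+$. The reflection principle gives $q_t^0\ge0$, and the martingale property gives
$$\int_{F^+}q_t^0(x_j,y)h(y)\,\mu(dy)=|x_j|^\theta.$$
For $t\in[1,2]$ and $j\ge0$, (1.2) gives $q_t^0(x_j,y)\le C|x_j|^\theta e^{-c|y|}$. So for a fixed large $\Lambda$, the set $E=F^+\cap\{1/\Lambda\le|y|\le\Lambda\}$ carries at least half of this integral. By (2.5),
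$$\int_E\big(J(x_j,y)-J(x_j^*,y)\big)h(y)\,\mu(dy)\ge c|x_j|^\theta.$$
If $\mathrm{BHP}(\gamma,A)$ holds, then (6.1) bounds the left side by $C|x_j|^\gamma$ for large $j$. Hence $\gamma\le\theta$.

### 6.3. The bound $\gamma_*\le\beta-\alpha$

Suppose first that $\alpha>\theta$. Then $\mathbf EY_t^{\theta/\beta}<\infty$, so $h(X_t)$ is integrable and is a martingale. For bounded open $U$, the variable $h(X_{\tau_U})$ is integrable by (2.1), (2.3) and (2.4). Optional stopping and dominated convergence give
$$h(x)=\mathbf E^xh(X_{\tau_U}).\tag{6.2}$$

For $\alpha\le d$ we have $\theta\le\beta-\alpha$, so the bound follows from 6.2. Let $\alpha>d$; then (6.2) applies. We use a punctured ball, as in an example of [JK] for processes with a diffusion part. Set $D=B_1\setminus\{0\}$ and
$$f(x)=\mathbf E^xh_+(X_{\tau_D}),\qquad g(x)=\mathbf E^xh_-(X_{\tau_D})=f(x^*).$$
These functions belong to $\mathcal H_1$, and $f-g=h$ by (6.2). By (3.7), $g\le Cs_D$ near $0$. We claim that
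$$s_D(x)\le C|x|^{\alpha-d}.\tag{6.3}$$

The $1$-resolvent density of $X$ is $G(x,y)=\int q_u(x,y)\,\nu(du)$, where
$$\nu(du)=\int_0^\infty e^{-t}\,\mathbf P(Y_t\in du)\,dt\le\frac{u^{a-1}}{\Gamma(a)}\,du.$$
Since $\nu$ is finite and $a>d/\beta$, the function $G$ is bounded and continuous. The hitting time $T_0$ of $0$ therefore satisfies $\mathbf E^xe^{-T_0}=G(x,0)/G(0,0)$; see [MR, §3.6]. By (1.1), (1.2) and $d+\theta=\beta$,
$$G(0,0)-G(x,0)\le C\int_0^\infty\min\{u^{-d/\beta},|x|^\theta u^{-1}\}\,u^{a-1}\,du\le C|x|^{\alpha-d}.$$
Also, by the Markov property, (2.4) and $\tau_D\le T_0$,
$$s_D(x)=\mathbf E^x\int_0^{\tau_D}e^{-t}\big(1+s_D(X_t)\big)\,dt\le C\big(1-\mathbf E^xe^{-T_0}\big).$$
This proves (6.3). For large $j$ we obtain
$$\frac{f(x_j)g(x_j^*)}{f(x_j^*)g(x_j)}=\Big(1+\frac{h(x_j)}{g(x_j)}\Big)^2\ge1+c|x_j|^{\theta+d-\alpha}=1+c|x_j|^{\beta-\alpha}.$$
Since $\rho(x_j,x_j^*)=2|x_j|$, it follows that $\gamma_*\le\beta-\alpha$. Together with Theorem 1, this proves Theorem 2(a).

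### 6.4. The best constant

The upper bound in Theorem 2(b) is Corollary 8. For the lower bound we may assume $\alpha\ge(\theta+\beta)/2$, since the supremum is always at least $1$. Constants are again independent of $\alpha$.

Let $D=\{\varepsilon<|x|<1\}$, with $\varepsilon<\frac12$, and put
$$f(x)=\mathbf E^x(h_+\mathbf 1_{B_1^c})(X_{\tau_D}),\qquad g(x)=f(x^*).$$
Both functions belong to $\mathcal H_1$. By (2.1), (2.3) and (2.4), $f(y)\le C(1+|y|^\theta)$ on $F$. By (6.2),
$$2^{-\theta}=h(x_1)\le C\varepsilon^\theta+f(x_1).$$
Fix $\varepsilon$, independently of $\alpha$, so small that $f(x_1)\ge c$.

The open set $D^-=D\cap F^-$ is at distance at least $c\varepsilon$ from $F^+$, and $f$ vanishes on $F^-\setminus D^-$. Hence (2.1), (2.3) and (2.4) give
$$f(x_1^*)=\mathbf E^{x_1^*}(f\mathbf 1_{F^+})(X_{\tau_{D^-}})\le Cb\int_F(1+|y|)^{\theta-d-\alpha}\mu(dy)\le Cb.$$
Therefore
$$\frac{f(x_1)g(x_1^*)}{f(x_1^*)g(x_1)}=\Big(\frac{f(x_1)}{f(x_1^*)}\Big)^2\ge c\,b^{-2}.$$
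This completes the proof of Theorem 2. ∎

## References

[Ba] M. T. Barlow, *Diffusions on fractals*, Lecture Notes in Math. 1690, Springer, 1998.

[BP] M. T. Barlow, E. A. Perkins, Brownian motion on the Sierpiński gasket, *Probab. Theory Related Fields* 79 (1988).

[Bi] G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957).

[B] K. Bogdan, The boundary Harnack principle for the fractional Laplacian, *Studia Math.* 123 (1997).

[BKK1] K. Bogdan, T. Kulczycki, M. Kwaśnicki, Estimates and structure of α-harmonic functions, *Probab. Theory Related Fields* 140 (2008); arXiv:math/0607561.

[BKK2] K. Bogdan, T. Kumagai, M. Kwaśnicki, Boundary Harnack inequality for Markov processes with jumps, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1207.3160.

[CC] S. Cao, Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2410.20719.

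[GY] J. Gao, M. Yang, Hölder regularity of harmonic functions on metric measure spaces, arXiv:2407.20789.

[JK] T. Juszczyszyn, M. Kwaśnicki, Martin kernels for Markov processes with jumps, arXiv:1509.05677.

[KK] K. Kaleta, M. Kwaśnicki, Boundary Harnack inequality for α-harmonic functions on the Sierpiński triangle, arXiv preprint, July 2009.

[MR] M. B. Marcus, J. Rosen, *Markov Processes, Gaussian Processes, and Local Times*, Cambridge University Press, 2006.

[RS] X. Ros-Oton, J. Serra, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form, arXiv:1610.05666.
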